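\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PK}{\mathcal{P}(K)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\setlength\parskip{5pt}

\title[Harmonic maps into Wasserstein space]{Harmonic maps into Wasserstein space: existence of dual potentials and regularity of the velocity field}
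\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dual of the Dirichlet problem for maps from a domain in $\R^n$ into the quadratic Wasserstein space over a convex body in $\R^m$. This problem was formulated by Brenier. It asks for a vector field $\varphi(x,y)$ maximizing a boundary flux subject to $\dv_x\varphi+\frac12|\nabla_y\varphi|^2\le0$. Lavenant proved that there is no duality gap, and left open the existence of a maximizer and the validity of the optimality conditions. We show that every distributional solution of the inequality has a trace on every measure-valued map of finite energy, that its boundary flux is well defined, and that in this class the maximum is attained for all boundary data of finite energy. As a corollary, the velocity field of every harmonic map has square integrable derivatives with respect to the map itself and solves Brenier's system, even when the measures are singular. We also obtain H\"older continuity, in all dimensions, of harmonic maps whose values are mutually comparable. For $n\ge6$ we give Lipschitz boundary data for which neither the Dirichlet problem nor its dual has a locally Lipschitz solution.
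\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geodesics in the quadratic Wasserstein space are described very precisely by duality. For compactly supported end measures, the dual of the Benamou--Brenier problem \cite{BenBre00} has a Lipschitz solution. The velocity of the geodesic is the gradient of this potential, and it is Lipschitz at intermediate times however singular the end measures may be (see \cite{BerBuf07}, \cite{Vil09}). The proofs of these facts use the Hopf--Lax formula and the representation of a geodesic as a superposition of segments. Both tools are special to a one-dimensional parameter domain.

Much less is known when the domain has dimension $n\ge2$. Brenier \cite{Bre03} defined a Dirichlet energy for measure-valued maps of several variables, and derived formally a dual problem and a system of optimality conditions. The same energy arises in geometry processing \cite{SGB13}. The rigorous theory is due to Lavenant \cite{Lav19}, who proved among other things that minimizers exist and that there is no duality gap. He also showed that the superposition principle fails for $n\ge2$. In the introduction of \cite{Lav19} he leaves open whether the dual problem has a solution, and he records the optimality conditions only formally, for strictly positive densities.

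There are two difficulties. First, the dual variable is a vector field subject to one scalar inequality, so there is no maximum of two competitors and no Hopf--Lax formula with which to improve a maximizing sequence. Second, a weak limit of such a sequence is defined only Lebesgue almost everywhere, whereas it has to be integrated against measures which may be singular. In this paper we overcome both difficulties and answer both questions.

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with Lipschitz boundary, and $K\subset\R^m$ is a compact convex set with non-empty interior. The space $\PK$ of probability measures on $K$ carries the quadratic Wasserstein distance $W_2$. We identify a Borel map $x\mapsto\mu_x$ with the measure $\mu=\mu_x\,dx$ on $\Omega\times\R^m$, and we write $\int_U f\,d\mu$ for the integral over $U\times\R^m$. The \emph{Dirichlet energy} of $\mu$ is
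\[
\Dir(\mu)=\min\Big\{\frac12\int_\Omega|v|^2\,d\mu\;:\;\partial_{x_i}\mu+\sum_{j=1}^m\partial_{y_j}(v^{ij}\mu)=0,\ \ i=1,\dots,n\Big\}.
\]
We write $\mu\in H^1(\Omega;\PK)$ if this is finite, and we then call the unique minimizing $v$ \emph{the velocity} of $\mu$. The map $\mu$ is \emph{harmonic} if it minimizes $\Dir$ among maps in $H^1(\Omega;\PK)$ with the same boundary values.

A \emph{classical subsolution} is a field $\varphi\in C^1(\overline\Omega\times K;\R^n)$ such that
\begin{equation}\label{HJ}
\dv_x\varphi+\tfrac12|\nabla_y\varphi|^2\le0 .
\end{equation}
With equality, this is the Hamilton--Jacobi equation of the De Donder--Weyl theory \cite{Wey35}. Given $\mu_b\in H^1(\Omega;\PK)$ with velocity $v_b$, the dual problem is to maximize the \emph{boundary term}
\begin{equation}\label{BTclassical}
\BT_{\mu_b}(\varphi)=\int_\Omega\big(\dv_x\varphi+v_b\cdot\nabla_y\varphi\big)\,d\mu_b ,
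\end{equation}
which is the flux through $\partial\Omega$ of the field $x\mapsto\int\varphi(x,\cdot)\,d(\mu_b)_x$.

We call $\varphi\in L^1_{\rm loc}(\Omega\times\R^m;\R^n)$ a \emph{subsolution} if $\nabla_y\varphi\in L^2_{\rm loc}$ and \eqref{HJ} holds in the sense of distributions. Its \emph{slack} is the non-negative Radon measure
\[
s=-\dv_x\varphi-\tfrac12|\nabla_y\varphi|^2 .
\]
We always use the representative
\begin{equation}\label{precise}
\varphi(x,y)=\lim_{t\downarrow0}\fint_{B^m_t(y)}\varphi(x,y')\,dy' ,
\end{equation}
wherever the limit exists. A classical subsolution is regarded as a subsolution by composing it with the nearest point projection $\pi:\R^m\to K$.

\subsection{Main results}
For open $U\Subset\Omega$, let $\capa(U)$ be the infimum of $\int|\nabla\eta|^2$ over $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=1$ on $U$. Our first result says that the dual problem makes sense for all subsolutions, and that it has a solution.

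\begin{thmA}
Let $\mu_b\in H^1(\Omega;\PK)$.
\begin{enumerate}
\item[(a)] Let $\varphi$ be a subsolution and let $\nu\in H^1(\Omega;\PK)$ have the boundary values of $\mu_b$. Then the limit \eqref{precise} exists $\nu$-a.e.\ and $\varphi\in L^1_{\rm loc}(\nu)$. If $\eta_i$ are Lipschitz functions with compact support in $\Omega$ and $0\le\eta_i\uparrow1$, then
\[
\BT_{\mu_b}(\varphi):=-\lim_{i\to\infty}\int_\Omega\nabla\eta_i\cdot\varphi\,d\nu
\]
exists in $[-\infty,\infty)$ and is independent of $\nu$ and of $(\eta_i)$. It agrees with \eqref{BTclassical} for classical subsolutions.
\item[(b)] The supremum of $\BT_{\mu_b}$ over all subsolutions is attained, and it equals the least Dirichlet energy of a map with the boundary values of $\mu_b$. There is a maximizer $\varphi$ such that, for every open $U\Subset\Omega$,
\begin{equation}\label{capbound}
\int_U|\nabla_y\varphi(x,y)|^2\,dx\le(\diam K)^2\capa(U)\quad\text{for a.e. }y\in\R^m .
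\end{equation}
\end{enumerate}
\end{thmA}

Estimate \eqref{capbound} does not involve the boundary data. It takes the place of the Lipschitz bound for Kantorovich potentials.

The formal optimality conditions are that $v=\nabla_y\varphi$ and $s=0$ on the support of $\mu$. To give them a meaning for singular $\mu$, we define at $p=(x,y)$ the \emph{excess}
\[
\omega_\eps(p)=\frac1{|B^{n+m}_\eps|}\bigg(\int_{B^{n+m}_\eps(p)}|\nabla_y\varphi(p')-v(p)|^2\,dp'+s\big(B^{n+m}_\eps(p)\big)\bigg).
\]

\begin{thmB}
Let $\mu\in H^1(\Omega;\PK)$ have velocity $v$ and let $\varphi$ be a subsolution. The following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is harmonic and $\varphi$ maximizes $\BT_\mu$;
\item[(ii)] $\int_U\omega_\eps\,d\mu\to0$ as $\eps\downarrow0$, for every open $U\Subset\Omega$;
\item[(iii)] $\int_U\omega_\eps\,d\mu=O(\eps^2)$ as $\eps\downarrow0$, for every open $U\Subset\Omega$.
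\end{enumerate}
When they hold, $\mu$-a.e.\ $p$ is a Lebesgue point of $\nabla_y\varphi$ with Lebesgue value $v(p)$, and the slack has density zero at $p$.
\end{thmB}

The rate in (iii) amounts to one derivative of $v$. This allows us to justify the system proposed in \cite{Bre03}, \cite{Lav19}:
\begin{equation}\label{system}
\partial_{y_l}v^{ij}=\partial_{y_j}v^{il},\qquad
\sum_i\partial_{x_i}v^{il}+\sum_{i,j}v^{ij}\,\partial_{y_j}v^{il}=0 .
\end{equation}
Let $\varphi_\eps$ denote the mollification of $\varphi$ at scale $\eps$ in all $n+m$ variables.

\begin{thmC}
Let $\mu$ be harmonic with velocity $v$, let $\varphi$ maximize $\BT_\mu$, and let $U\Subset\Omega$ be open.
\begin{enumerate}
\item[(a)] For every $t>0$,
\[
\int_U\fint_{B^m_t(y)}|\nabla_y\varphi(x,y')-v(x,y)|^2\,dy'\,d\mu(x,y)\le t^2\capa(U).
\]
\item[(b)] The smooth fields $v_\eps=\nabla_y\varphi_\eps$ converge to $v$ in $L^2(\mu;U\times\R^m)$, and their full gradients are bounded in this space. If the derivatives of $v$ are interpreted as any weak limit of those of $v_\eps$, then \eqref{system} holds $\mu$-a.e.\ in $U\times\R^m$.
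\item[(c)] Suppose that $\mu$ dominates a positive multiple of Lebesgue measure on an open set $O$. Then $v=\nabla_y\varphi\in W^{1,2}_{\rm loc}(O)$, equality holds in \eqref{HJ} on $O$, and \eqref{system} holds Lebesgue a.e.\ in $O$.
\end{enumerate}
\end{thmC}

Thus $v$ lies locally in the Sobolev space $H^1(\mu)$ of \cite{BBS97}. Combining the potential with the monotonicity formula, we obtain a regularity theorem for the map itself.

\begin{thmD}
Let $\mu$ be harmonic, and suppose that $\mu_{x'}\le\Lambda\mu_x$ for a.e.\ $x,x'\in\Omega$ and some $\Lambda\ge1$. Then $\mu$ agrees a.e.\ with a map into $(\PK,W_2)$ that is locally H\"older continuous with exponent $c/\Lambda$, where $c=c(n)>0$.
\end{thmD}

This applies, for instance, when $\mu$ has a density bounded above and below on $\Omega\times K$. The hypothesis concerns the solution and not just its boundary values; we do not decide here whether all harmonic maps are continuous. Our last result shows that they need not be Lipschitz, and that Theorem~A(b) is false in the class of classical subsolutions.

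\begin{thmE}
Let $n\ge6$ and $m=2^n$, let $\Omega=B^n_1(0)$ and $K=\overline{B^m_1(0)}$, and let $\alpha\in(\frac14,\frac12)$ solve $\alpha(\alpha+n-2)=\frac{n-1}4$. There are $W_2$-Lipschitz boundary values for which every harmonic map satisfies $W_2(\mu_x,\delta_0)=|x|^\alpha$ for a.e.\ $x$. For these boundary values, no maximizer $\varphi$ has $\nabla_y\varphi$ essentially bounded near $(0,0)$.
\end{thmE}

Several ingredients have antecedents. Distributional subsolutions of Hamilton--Jacobi equations serve as relaxed dual variables for curves of measures in \cite{CCN13} and \cite{OPS19}. In the mean field planning problem of \cite{OPS19}, a congestion term provides control of the density and of the dual variables; no such term is available here. Comparing a minimizer with its translates by means of the duality gap is a method of Brenier \cite{Bre99}; see also \cite{San18}. Our example belongs, in degenerate form, to the elliptically contoured families studied in \cite{Lav19}. The observation on which the paper rests is Lemma~\ref{basic}: by contracting a measure-valued map to a point, one can transfer a bound on a subsolution from one slice $\{y=y_0\}$ to every map of finite energy.

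\section{Measure-valued map preliminaries}

\subsection{Maps of finite energy}
We need competitors that may leave $K$, and velocities that need not be minimal.

\begin{definition}
A \emph{pair} $(\nu,w)$ on a bounded open set $V\subset\R^n$ consists of a Borel family $(\nu_x)_{x\in V}$ of probability measures, all supported in one compact subset of $\R^m$, and a field $w\in L^2(\nu;\R^{n\times m})$ such that $\partial_{x_i}\nu+\sum_j\partial_{y_j}(w^{ij}\nu)=0$ in $V\times\R^m$ for each $i$. Its energy is $E(\nu,w)=\frac12\int_V|w|^2\,d\nu$.
\end{definition}

For $f\in C^1(V\times\R^m)$, put
\[
\nu(f)(x)=\int f(x,\cdot)\,d\nu_x,\qquad (D_wf)^i=\partial_{x_i}f+\sum_jw^{ij}\partial_{y_j}f .
\]
The equation in the definition says that $\nu(f)\in W^{1,2}_{\rm loc}(V)$ and
\begin{equation}\label{chain}
\partial_i\,\nu(f)=\int(D_wf)^i\,d\nu_x .
\end{equation}
By density of sums of products, it suffices to check \eqref{chain} for $f=f(y)$. Two pairs on $\Omega$ have \emph{the same boundary values} if $\nu(f)-\nu'(f)\in W^{1,2}_0(\Omega)$ for all $f\in C^1(\R^m)$. By the same density and the divergence theorem, this means that the functionals \eqref{BTclassical} of the two pairs agree on $C^1$ fields, which is the definition used in \cite{Lav19}.

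The following two operations are immediate from \eqref{chain}.

\emph{Outer deformation.} Let $T\in C^1(\R^{n+m};\R^m)$. Put $\nu'_x=T(x,\cdot)_\#\nu_x$, and let $w'$ be the conditional mean of $D_wT$ given $(x,T(x,y))$. Then $(\nu',w')$ is a pair, and for a.e.\ $x$
\begin{equation}\label{outer}
\int|w'|^2\,d\nu'_x\le\int|D_wT|^2\,d\nu_x .
\end{equation}

\emph{Inner deformation.} If $\Phi:V'\to V$ is bi-Lipschitz, then $\nu'_x=\nu_{\Phi(x)}$ and $w'^{\,ij}(x,y)=\sum_l\partial_i\Phi^l(x)\,w^{lj}(\Phi(x),y)$ form a pair on $V'$.

\subsection{Subsolutions}
For a subsolution $\varphi$ we write $g=-\dv_x\varphi$. This is a Radon measure with $g\ge\frac12|\nabla_y\varphi|^2$. Fix a non-negative $k\in C_c^\infty(B_1^{n+m}(0))$ of integral one, and let $\varphi_\eps=k_\eps*\varphi$. By Jensen's inequality, $\varphi_\eps$ is a smooth subsolution on $V\times\R^m$ whenever $V\Subset\Omega$ and $\eps$ is small.

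If $\psi$ is a classical subsolution, then $\tilde\psi(x,y)=\psi(x,\pi y)$ is Lipschitz. Since $\pi$ is $1$-Lipschitz, we have $|\nabla_y\tilde\psi|(x,y)\le|\nabla_y\psi|(x,\pi y)$ a.e. Hence $\tilde\psi$ is a subsolution, as asserted in the Introduction.

Let $(\nu,w)$ be a pair and let $\psi$ be a $C^1$ subsolution with slack $s_\psi$. Completing the square in \eqref{chain} gives
\begin{equation}\label{square}
\frac12\int|w|^2\,d\nu_x-\dv\nu(\psi)=\int\Big(\frac12|w-\nabla_y\psi|^2+s_\psi\Big)\,d\nu_x\ \ge0 .
\end{equation}
The same identity holds for a classical subsolution if each $\nu_x$ is supported in $K$.

\subsection{Harmonic maps}
We use the following results from \cite[Sections 3 and 4]{Lav19}.

\begin{theorem}[Lavenant]\label{lav}
Let $\mu_b\in H^1(\Omega;\PK)$ have velocity $v_b$.
\begin{enumerate}
\item[(i)] The functional \eqref{BTclassical} is represented by a finite vector measure on $\partial\Omega\times K$.
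\item[(ii)] There is a harmonic map $\mu$ with the boundary values of $\mu_b$.
\item[(iii)] $\Dir(\mu)$ is the supremum of $\BT_{\mu_b}$ over classical subsolutions.
\item[(iv)] If $F:(\PK,W_2)\to\R$ is $1$-Lipschitz, then $F\circ\mu_b\in W^{1,2}(\Omega)$ and $|\nabla(F\circ\mu_b)|^2\le C(n)\int|v_b|^2\,d(\mu_b)_x$ a.e.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{free}
Let $\mu$ be harmonic with velocity $v$. Then $\Dir(\mu)\le E(\nu,w)$ for every pair on $\Omega$ with the boundary values of $\mu$. Consequently
\begin{equation}\label{EL}
\int_\Omega v\cdot D_v\xi\,d\mu=0
\end{equation}
for every $\xi\in C^1(\R^{n+m};\R^m)$ that vanishes for $x$ outside a compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi$ be a classical subsolution, and let $\psi'$ be a mollification of $\tilde\psi$ in $y$ alone. Then $\psi'$ is a $C^1$ subsolution on $\overline\Omega\times\R^m$, so integrating \eqref{square} gives $\BT_\mu(\psi')\le E(\nu,w)$. As the mollification scale tends to zero, $\psi'\to\psi$ uniformly on $\overline\Omega\times K$. Parts (i) and (iii) of Theorem~\ref{lav} now give the first claim.

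By this claim and \eqref{outer} with $T=y+t\xi$, the function $t\mapsto\int|v+tD_v\xi|^2\,d\mu$ is least at $t=0$. This gives \eqref{EL}.
\end{proof}

\section{A priori estimates: traces of subsolutions}

\begin{lemma}\label{basic}
Let $(\nu,w)$ be a pair on $V$, let $\psi$ be a $C^1$ subsolution on $V\times\R^m$, and put $g=-\dv_x\psi$. Let $\eta\in C^\infty_c(V;[0,1])$ equal $1$ on an open set $U$. Then for every $y_0\in\R^m$,
\[
\int_Ug\,d\nu\le2\int_Vg(x,y_0)\,dx+4\int_V\big(|w|^2+|\nabla\eta|^2|y-y_0|^2\big)\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $(\nu',w')$ be the outer deformation by $T=y_0+\eta(x)(y-y_0)$. Then $\nu'_x=\nu_x$ on $U$ and $\nu'_x=\delta_{y_0}$ off $\spt\eta$. The field $\nu'(\psi)-\psi(\cdot,y_0)$ therefore has compact support. Integrating its divergence over an open set $V'$ with $\spt\eta\subset V'\Subset V$, we obtain
\[
\int_{V'}g\,d\nu'=\int_{V'}g(x,y_0)\,dx+\int_{V'}w'\cdot\nabla_y\psi\,d\nu' .
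\]
By \eqref{HJ},
\[
w'\cdot\nabla_y\psi\le|w'|^2+\tfrac14|\nabla_y\psi|^2\le|w'|^2+\tfrac12g .
\]
We absorb the last term on the left. The lemma follows from $g\ge0$, \eqref{outer} and $|D_wT|^2\le2|w|^2+2|\nabla\eta|^2|y-y_0|^2$.
\end{proof}

For $t>0$ we write $\varphi^t(x,y)=\fint_{B^m_t(y)}\varphi(x,y')\,dy'$.

\begin{theorem}\label{trace}
Let $(\nu,w)$ be a pair on $\Omega$ and let $U\Subset V\Subset\Omega$ be open. There is $C=C(U,V,\nu,w)$ with the following property. Let $\varphi$ be a subsolution on $V'\times\R^m$ for some open $V'\supset\overline V$, and put
\[
M^2=C\big(1+g(\overline V\times\overline{B^m_1(0)})\big).
\]
Then the limit \eqref{precise} exists $\nu$-a.e.\ in $U\times\R^m$, it is $\nu$-integrable there, and
\begin{equation}\label{tracerate}
\int_U|\varphi-\varphi^t|^2\,d\nu\le M^2t^2\qquad\text{for }0<t\le1 .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{basic} to $\varphi_\eps$ and to the translate of $(\nu,w)$ by $b\in B^m_t(0)$ in the $y$ variable. Use $|\nabla_y\varphi_\eps|^2\le2k_\eps*g$, and average over $b$ and over $y_0\in B^m_1(0)$. The average of the translates of $\nu$ has the bounded density
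\begin{equation}\label{density}
\rho^t(x,y')=\nu_x\big(B^m_t(y')\big)\big/|B^m_t| ,
\end{equation}
which has bounded support. Since $\nabla_y\varphi_\eps\to\nabla_y\varphi$ in $L^2_{\rm loc}$, we may let $\eps\downarrow0$. For a suitable $C$ this gives
\begin{equation}\label{avgrad}
\int_U\fint_{B^m_t(y)}|\nabla_y\varphi(x,y')|^2\,dy'\,d\nu(x,y)\le M^2\qquad\text{for }0<t\le1 .
\end{equation}

For a.e.\ $x$ we have $\varphi(x,\cdot)\in W^{1,2}_{\rm loc}(\R^m)$. For such $x$, for every $y$ and for $0<t'<t$,
\[
|\varphi^t-\varphi^{t'}|(x,y)\le G_t(x,y):=\int_0^t\fint_{B^m_\tau(y)}|\nabla_y\varphi(x,y')|\,dy'\,d\tau .
\]
By \eqref{avgrad} and Minkowski's inequality, $G_t$ has norm at most $Mt$ in $L^2(\nu;U\times\R^m)$. Hence $G_t\downarrow0$ $\nu$-a.e., the limit exists, and \eqref{tracerate} holds. Finally, $\varphi^1$ is $\nu$-integrable over $U\times\R^m$ because $\rho^1$ is bounded, and so the same is true of $\varphi$.
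\end{proof}

\section{The defect measure and the boundary term}

By Theorem~\ref{trace}, $\nu(\varphi)\in L^1_{\rm loc}(\Omega;\R^n)$ for every pair $(\nu,w)$ and every subsolution $\varphi$. Its value at $x$ depends only on $\nu_x$ and $\varphi(x,\cdot)$.

\begin{definition}
The \emph{defect} of $\varphi$ on $(\nu,w)$ is the distribution
\[
\sigma(\varphi;\nu,w)=\frac12\int|w|^2\,d\nu_x-\dv\nu(\varphi)
\]
on $\Omega$. We say that $\varphi$ \emph{calibrates} $(\nu,w)$ if the defect is zero.
\end{definition}

\begin{lemma}\label{continuity}
Let $\varphi_h$, $h=1,2,\dots$, be subsolutions on $\Omega_h\times\R^m$, where the open sets $\Omega_h$ increase to $\Omega$, and let $\varphi$ be a subsolution. Suppose that $\dv_x\varphi_h\to\dv_x\varphi$ as distributions and that $\nabla_y\varphi_h\rightharpoonup\nabla_y\varphi$ weakly in $L^2_{\rm loc}$. Then $\sigma(\varphi_h;\nu,w)\to\sigma(\varphi;\nu,w)$ as distributions, for every pair $(\nu,w)$ on $\Omega$.
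\end{lemma}

\begin{proof}
Fix a non-negative $\kappa\in C^\infty_c(\R^m)$ of integral one. Write
\begin{equation}\label{split}
\varphi_h=c_h+\chi_h,\qquad c_h(x)=\int\varphi_h(x,y)\kappa(y)\,dy ,
\end{equation}
and likewise $\varphi=c+\chi$. Testing with products $\zeta(x)\kappa(y)$ shows that $\dv c_h\to\dv c$. By the Poincar\'e inequality in $y$, the $\chi_h$ are bounded in $L^2_{\rm loc}$. Every weak limit has $y$-gradient $\nabla_y\varphi$ and zero $\kappa$-mean, so $\chi_h\rightharpoonup\chi$.

The measures $-\dv_x\varphi_h$ are non-negative and converge, so they are locally uniformly bounded. Thus, for given $U\Subset\Omega$ and large $h$, estimate \eqref{tracerate} holds with $M$ independent of $h$. Note that $\chi_h-\chi_h^t=\varphi_h-\varphi_h^t$. For $X\in C_c(U;\R^n)$ we get, with $\rho^t$ as in \eqref{density},
\[
\Big|\int X\cdot\nu(\chi_h)\,dx-\iint X\cdot\chi_h\,\rho^t\,dx\,dy\Big|\le Mt\,\|X\|_{L^2},
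\]
and the same holds for $\chi$. Letting $h\to\infty$ and then $t\downarrow0$, we find that $\nu(\chi_h)\to\nu(\chi)$ as distributions. Since $\nu(\varphi_h)=c_h+\nu(\chi_h)$, the lemma follows.
\end{proof}

Applying the lemma to mollifications and using \eqref{square}, we obtain:

\begin{corollary}\label{positive}
The defect $\sigma(\varphi;\nu,w)$ is a non-negative Radon measure, and it is the weak limit of $\sigma(\varphi_\eps;\nu,w)$ as $\eps\downarrow0$.
\end{corollary}

Now let $\eta_i$ be as in Theorem~A. The distribution $\dv\nu(\varphi)$ is a measure, so it may be tested against Lipschitz functions of compact support. Monotone convergence gives
\begin{equation}\label{BTdefect}
-\lim_{i\to\infty}\int_\Omega\nabla\eta_i\cdot\nu(\varphi)\,dx=E(\nu,w)-\sigma(\varphi;\nu,w)(\Omega)=:\BT_\nu(\varphi).
\end{equation}
The first expression does not involve $w$, and the second does not involve $(\eta_i)$.

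\begin{theorem}\label{indep}
If two pairs $(\nu,w)$ and $(\nu',w')$ on $\Omega$ have the same boundary values, then $\BT_\nu(\varphi)=\BT_{\nu'}(\varphi)$ for every subsolution $\varphi$.
\end{theorem}

\begin{proof}
We construct a third pair which alternates between the given ones on approach to $\partial\Omega$.

The flow of a smooth vector field transversal to $\partial\Omega$ gives bi-Lipschitz coordinates $(q,\tau)\in\partial\Omega\times[0,1)$ on a neighbourhood of $\partial\Omega$ in $\overline\Omega$. Choose $a_i\in(0,\frac13)$, $i\ge1$, such that $4a_{i+1}<a_i$ and both pairs have energy at most $2^{-i}$ in $\{\tau<3a_i\}$. Put $\nu^{(i)}=\nu$ for even $i$ and $\nu^{(i)}=\nu'$ for odd $i$. Let $L_0=\Omega\setminus\{\tau\le3a_1\}$, and let $L_i=\{3a_{i+1}<\tau<a_i\}$ for $i\ge1$. Define $\nu''=\nu^{(i)}$ on $L_i$, and
\[
\nu''_{(q,\tau)}=
\begin{cases}
\nu^{(i)}_{(q,\,2a_i-\tau)}&\text{if }a_i<\tau<2a_i,\\[2pt]
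\nu^{(i-1)}_{(q,\,3\tau-6a_i)}&\text{if }2a_i<\tau<3a_i .
\end{cases}
\]
On each piece let $w''$ be given by inner deformation. The changes of variable are bi-Lipschitz with constants independent of $i$. So the energy in $\{a_i<\tau<3a_i\}$ is at most $C2^{-i}$, and $w''\in L^2(\nu'')$.

For $f\in C^1(\R^m)$, the traces of $\nu''(f)$ from the two sides agree on $\{\tau=a_i\}$ and $\{\tau=3a_i\}$ by construction. They agree on $\{\tau=2a_i\}$ because $\nu(f)$ and $\nu'(f)$ have the same trace on $\partial\Omega$. Hence \eqref{chain} holds throughout $\Omega$, and $(\nu'',w'')$ is a pair.

Let $\eta_i$ be the continuous function that vanishes on $\{\tau\le3a_{i+1}\}$, is affine in $\tau$ on $L_i$, and equals $1$ elsewhere. Then
\[
\int\nabla\eta_i\cdot\nu''(\varphi)\,dx=\int\nabla\eta_i\cdot\nu^{(i)}(\varphi)\,dx .
\]
By \eqref{BTdefect}, letting $i\to\infty$ through even values gives $\BT_{\nu''}(\varphi)=\BT_\nu(\varphi)$. Odd values give $\BT_{\nu''}(\varphi)=\BT_{\nu'}(\varphi)$.
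\end{proof}

\section{Construction of a calibrating subsolution}

\begin{theorem}\label{existence}
Every harmonic map $\mu$, with its velocity $v$, is calibrated by a subsolution that satisfies \eqref{capbound}.
\end{theorem}

\begin{proof}
By Theorem~\ref{lav}(iii) there are classical subsolutions $\psi_h$ with
\[
\delta_h:=\Dir(\mu)-\BT_\mu(\psi_h)\to0 .
\]
Put $g_h=-\dv_x\psi_h$. Let $y_0\in K$ and $Y=y-y_0$, and let $\eta$ be admissible for $\capa(U)$. Let $(\nu,w)$ be the outer deformation of $(\mu,v)$ by $T=y-\eta Y$. It has the boundary values of $\mu$, and it takes values in $\PK$ because $K$ is convex. We have the pointwise identity
\[
|D_v(\eta Y)|^2=v\cdot D_v(\eta^2Y)+|\nabla\eta|^2|Y|^2 .
\]
Using \eqref{outer}, and \eqref{EL} with $\xi=\eta Y$ and with $\xi=\eta^2Y$, we find
\[
E(\nu,w)\le\frac12\int_\Omega|v-D_v(\eta Y)|^2\,d\mu=\Dir(\mu)+\frac12\int_\Omega|\nabla\eta|^2|Y|^2\,d\mu .
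\]
The non-negative function \eqref{square}, formed with $\psi_h$ and $(\nu,w)$, has integral $E(\nu,w)-\BT_\mu(\psi_h)$ over $\Omega$. On $U$ we have $\nu_x=\delta_{y_0}$ and $w=0$, so there it equals $g_h(x,y_0)$. Optimizing over $\eta$,
\begin{equation}\label{ghbound}
\int_Ug_h(x,y_0)\,dx\le\delta_h+\tfrac12(\diam K)^2\capa(U)\qquad\text{for all }y_0\in K .
\end{equation}

Let $\varphi_h=\tilde\psi_h$, so that
\[
\tfrac12|\nabla_y\varphi_h|^2\le-\dv_x\varphi_h=g_h(x,\pi y).
\]
Split $\varphi_h=c_h+\chi_h$ as in \eqref{split}. By \eqref{ghbound} and the Poincar\'e inequality we may pass to a subsequence along which $\chi_h\rightharpoonup\chi$ and $\nabla_y\chi_h\rightharpoonup\nabla_y\chi$ in $L^2_{\rm loc}$, and $-\dv c_h$ converges weakly to a non-negative Radon measure $\lambda$ on $\Omega$.

The fields $c_h$ need not be bounded, but only their divergence matters. Solve $\Delta u=-\lambda$ in $\Omega$, which is possible on any open set \cite[Section 4.4]{Hor90}. Locally $u$ is a Newtonian potential plus a harmonic function, so $\nabla u\in L^1_{\rm loc}$. Put $\varphi=\nabla u+\chi$. Then $\dv_x\varphi_h\to\dv_x\varphi$ and $\nabla_y\varphi_h\rightharpoonup\nabla_y\varphi$.

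By weak lower semicontinuity, $\varphi$ is a subsolution and
\[
\int_{U\times B}|\nabla_y\varphi|^2\le(\diam K)^2\capa(U)\,|B|
\]
for every ball $B\subset\R^m$. This is \eqref{capbound}. Finally, $\sigma(\varphi_h;\mu,v)$ is non-negative with total mass $\delta_h$. So $\sigma(\varphi;\mu,v)=0$ by Lemma~\ref{continuity}.
\end{proof}

\begin{corollary}\label{criterion}
Let $(\mu,w)$ be a pair on $\Omega$ with values in $\PK$, and let $\varphi$ be a subsolution. Then $\varphi$ calibrates $(\mu,w)$ if and only if $\mu$ is harmonic, $w$ is its velocity, and $\varphi$ maximizes $\BT_\mu$. In that case $\BT_\mu(\varphi)=\Dir(\mu)$.
\end{corollary}

\begin{proof}
Let $\mathcal E$ be the least energy of a map in $H^1(\Omega;\PK)$ with the boundary values of $\mu$. By \eqref{BTdefect}, Corollary~\ref{positive} and Theorem~\ref{indep},
\[
E(\mu,w)-\sigma(\varphi;\mu,w)(\Omega)=\BT_\mu(\varphi)\le\mathcal E\le\Dir(\mu)\le E(\mu,w).
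\]
By Theorem~\ref{lav}(ii) and Theorem~\ref{existence}, some subsolution has boundary term $\mathcal E$. Thus both conditions say that equality holds throughout.
\end{proof}

\section{Comparison with translates and decay of the excess}

\begin{lemma}\label{translate}
Let $\mu$ be harmonic with velocity $v$, let $U\Subset V\Subset\Omega$ be open, and let $\eta\in C_c^\infty(V;[0,1])$ equal $1$ on $U$. There are $\eps_0,C>0$ such that, for every $C^1$ subsolution $\psi$ on $V\times\R^m$ and every $z=(a,b)\in\R^n\times\R^m$ with $|z|<\eps_0$,
\[
\int_U\Big(\frac12|\nabla_y\psi(p+z)-v(p)|^2+s_\psi(p+z)\Big)\,d\mu(p)\le\sigma(\psi;\mu,v)(V)+C|z|^2 .
\]
If $a=0$, this holds for all $b$, with $C=\frac12\int|\nabla\eta|^2$.
\end{lemma}

\begin{proof}
For small $a$, the map $\Phi(x)=x+\eta(x)a$ is a diffeomorphism equal to the identity off $\spt\eta$. Let $\nu_{\Phi(x)}$ be the translate of $\mu_x$ by $\eta(x)b$, and put
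\[
w\big(\Phi(x),y+\eta(x)b\big)=(I+\nabla\eta\otimes a)^{-1}\big(v(x,y)+\nabla\eta\otimes b\big).
\]
This is a pair, obtained by an outer and then an inner deformation. Its energy is
\[
F(z)=\frac12\int_\Omega\big|(I+\nabla\eta\otimes a)^{-1}(v+\nabla\eta\otimes b)\big|^2\,(1+a\cdot\nabla\eta)\,d\mu .
\]
The function $F$ is smooth near $0$, and it is least at $0$ by Lemma~\ref{free}. Hence $F(z)-F(0)\le C|z|^2$ for small $z$. Since $F(0,\cdot)$ is a quadratic polynomial, we also have $F(0,b)-F(0)=\frac12|b|^2\int|\nabla\eta|^2$ for all $b$.

The field $\nu(\psi)-\mu(\psi)$ has compact support in $V$. Therefore
\[
\sigma(\psi;\nu,w)(V)=\sigma(\psi;\mu,v)(V)+F(z)-F(0).
\]
By \eqref{square}, the integral in the statement equals $\sigma(\psi;\nu,w)(U+a)$. As $U+a\subset V$, the lemma follows.
\end{proof}

\begin{theorem}\label{excess}
Let $\mu$ be harmonic with velocity $v$, and let $\varphi$ calibrate $(\mu,v)$. Then $\int_U\omega_\eps\,d\mu=O(\eps^2)$ for every open $U\Subset\Omega$, and the estimate of Theorem~C(a) holds.
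\end{theorem}

\begin{proof}
Apply Lemma~\ref{translate} to $\psi=\varphi_\delta$. As $\delta\downarrow0$, Corollary~\ref{positive} gives $\sigma(\varphi_\delta;\mu,v)(V)\to0$. Moreover $\nabla_y\varphi_\delta\to\nabla_y\varphi$ in $L^2_{\rm loc}$, so the slacks of the $\varphi_\delta$ converge weakly to $s$. In particular $s(B)\le\liminf_\delta\int_Bs_{\varphi_\delta}$ for each open ball $B\Subset\Omega\times\R^m$. Average the inequality over $z\in B^{n+m}_\eps(0)$ and apply Fatou's lemma in $p$. This gives $\int_U\omega_\eps\,d\mu\le2C\eps^2$ for $\eps<\eps_0$.

For the second assertion take $a=0$, discard the slack, and average over $b\in B^m_t(0)$. We may let $\delta\downarrow0$ because the density \eqref{density} is bounded. The resulting bound is $t^2\int|\nabla\eta|^2$, and we optimize over $V$ and $\eta$.
\end{proof}

\section{The monotonicity formula and decay of the energy}

Let $\mu$ be harmonic with velocity $v$. For a fixed centre $x_0$, put
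\[
e(x)=\int|v|^2\,d\mu_x,\qquad \Theta(r)=r^{2-n}\int_{B_r(x_0)}e,\qquad v_R=\sum_i\frac{(x-x_0)_i}{|x-x_0|}\,v^i ,
\]
where $v^i=(v^{i1},\dots,v^{im})$. For $X\in C_c^\infty(\Omega;\R^n)$, differentiate at $t=0$ the energy of the inner deformation by $(\mathrm{id}+tX)^{-1}$. This gives
\[
\int_\Omega\Big(|v|^2\dv X-2\sum_{i,l}v^i\cdot v^l\,\partial_iX^l\Big)\,d\mu=0 .
\]
Exactly as for stationary harmonic maps (see \cite[Section 2.4]{Sim96}), radial choices of $X$ yield, whenever $B_{2r}(x_0)\Subset\Omega$,
\begin{equation}\label{mono}
\Theta(2r)-\Theta(r)=2\int_{B_{2r}(x_0)\setminus B_r(x_0)}|x-x_0|^{2-n}|v_R|^2\,d\mu .
\end{equation}
The potential allows us to bound the whole energy by its radial part.

\begin{lemma}\label{decay}
Under the hypotheses of Theorem~D, if $B_{2r}(x_0)\Subset\Omega$ then
\[
\Theta(r)^2\le C(n)\,\Lambda\,\Theta(2r)\big(\Theta(2r)-\Theta(r)\big).
\]
\end{lemma}

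\begin{proof}
Assume that $x_0=0$. Put $B=B_{2r}(0)$, $A=B\setminus B_r(0)$ and $\bar\mu=\fint_B\mu_x\,dx$, and let
\[
I(x)=\int_B|x-x'|^{1-n}e(x')^{1/2}\,dx' .
\]
By Young's convolution inequality, $\int_BI^2\le Cr^2\int_Be$.

For $f\in C^1(\R^m)$ and a.e.\ $x,x'$, the chain rule \eqref{chain} and the hypothesis give
\[
|\nabla\mu(f)|(x')\le e(x')^{1/2}\|\nabla f\|_{L^2(\mu_{x'})}\le\Lambda^{1/2}e(x')^{1/2}\|\nabla f\|_{L^2(\mu_x)} .
\]
The potential estimate \cite[Lemma 7.16]{GT01} then shows that, for a.e.\ $x\in B$,
\begin{equation}\label{poincare}
\Big|\int f\,d(\mu_x-\bar\mu)\Big|\le C\Lambda^{1/2}I(x)\,\|\nabla f\|_{L^2(\mu_x)} .
\end{equation}
Since $C^1(K)$ is separable, the exceptional set can be taken independent of $f$.

Let $\varphi$ calibrate $(\mu,v)$ and let $\psi=\varphi_\eps$. By Corollary~\ref{positive}, $\sigma(\psi;\mu,v)(B)\to0$ as $\eps\downarrow0$. By \eqref{square}, it follows that $\nabla_y\psi\to v$ in $L^2(\mu;B\times\R^m)$. Take a radial $\eta\in C_c^\infty(B;[0,1])$ with $\eta=1$ on $B_r(0)$ and $|\nabla\eta|\le2/r$. Then
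\[
-\int\nabla\eta\cdot\psi\,d\mu=\frac12\int\eta\,e+o(1),\qquad
-\iint\nabla\eta\cdot\psi\,d\bar\mu\,dx=\iint\eta\dv_x\psi\,d\bar\mu\,dx\le0 .
\]
Subtract the second relation from the first, and apply \eqref{poincare} at each $x\in A$ to $f=\psi(x,\cdot)\cdot x/|x|$. Using the Cauchy--Schwarz inequality and letting $\eps\downarrow0$, we obtain
\[
\int_{B_r(0)}e\le C\Lambda^{1/2}\Big(\int_Be\Big)^{1/2}\Big(\int_A|v_R|^2\,d\mu\Big)^{1/2}.
\]
Together with \eqref{mono}, this proves the lemma.
\end{proof}

\section{A homogeneous harmonic map}\label{example}

Let $n$, $m$, $\Omega$, $K$ and $\alpha$ be as in Theorem~E. Choose symmetric $m\times m$ matrices $\gamma_1,\dots,\gamma_n$ with $\gamma_i\gamma_l+\gamma_l\gamma_i=2\delta_{il}I$. For example, one may take exterior plus interior multiplication by the $i$-th basis vector on the exterior algebra of $\R^n$.

For $r=|x|>0$, the matrix $\Gamma=r^{-1}\sum_ix_i\gamma_i$ is a symmetric involution of trace zero. So $P=\frac12(I+\Gamma)$ is the orthogonal projection onto a subspace $L_x$ of dimension $m/2$. Let $\mu_x$ be the uniform probability measure on the sphere $\{y\in L_x:|y|=r^\alpha\}$. Put
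\[
\beta=-\frac{n-2}2,\qquad S=\alpha P+\beta(I-P),\qquad B_i=\frac{x_i}{r^2}S+\partial_iP,\qquad\varphi^i=\frac12\,y\cdot B_iy .
\]

\begin{lemma}\label{cone}
The field $\varphi$ is a subsolution, with slack
\begin{equation}\label{coneslack}
s=\frac{(n-2)^2-3(n-1)}{8r^2}\,|(I-P)y|^2 .
\end{equation}
With $w=\nabla_y\varphi$, the couple $(\mu,w)$ is a pair calibrated by $\varphi$, and
\begin{equation}\label{conespeed}
|w|^2=\Big(\alpha^2+\frac{n-1}4\Big)r^{2\alpha-2}\qquad\mu\text{-a.e.}
\end{equation}
The map $x\mapsto\mu_x$ is locally $W_2$-Lipschitz away from the origin.
\end{lemma}

\begin{proof}
From $\partial_i\Gamma=r^{-1}(\gamma_i-r^{-1}x_i\Gamma)$ we get
\[
\sum_ix_i\partial_i\Gamma=0,\qquad\sum_i(\partial_i\Gamma)^2=\frac{n-1}{r^2}I,\qquad\Delta\Gamma=-\frac{n-1}{r^2}\Gamma .
\]
Hence
\begin{equation}\label{riccati}
r^2\sum_iB_i^2=S^2+\frac{n-1}4I,\qquad r^2\sum_i\partial_iB_i=(n-2)S-\frac{n-1}2\Gamma .
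\end{equation}
The sum of these two matrices acts on $L_x$ as the scalar $\alpha^2+(n-2)\alpha-\frac{n-1}4=0$. On $L_x^\perp$ it acts as
\[
\beta^2+(n-2)\beta+\tfrac34(n-1)=\tfrac14\big(3(n-1)-(n-2)^2\big),
\]
which is negative for $n\ge6$. This gives \eqref{coneslack} for $x\neq0$. As $\varphi$ is homogeneous of degree $-1$ in $x$ and $n\ge3$, we have $\varphi\in W^{1,1}_{\rm loc}$ and $\nabla_y\varphi\in L^2_{\rm loc}$. So \eqref{coneslack} holds in the sense of distributions. The first identity in \eqref{riccati} gives \eqref{conespeed}.

Let $x(t)$ be a smooth curve avoiding $0$, and solve $\dot R=[\dot P,P]R$ with $R(0)=I$. Then $R(t)$ is orthogonal and maps $L_{x(0)}$ onto $L_{x(t)}$. Since $P\dot PP=0$, we have $[\dot P,P]y=\dot Py$ for $y\in L_{x(t)}$. Thus for $y_0\in L_{x(0)}$ the curve
\[
y(t)=\big(r(t)/r(0)\big)^\alpha R(t)y_0
\]
solves $\dot y=\sum_i\dot x_iB_iy$. The map $y_0\mapsto y(t)$ carries $\mu_{x(0)}$ to $\mu_{x(t)}$. This proves the Lipschitz property, and \eqref{chain} away from the origin. For $f=f(y)$, the function $\mu(f)$ is bounded and its gradient is $O(r^{\alpha-1})$, so \eqref{chain} holds across the origin as well. Hence $(\mu,w)$ is a pair.

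Finally, $y\cdot(\partial_iP)y=0$ on $L_x$, so $\mu(\varphi)=\frac\alpha2r^{2\alpha-2}x$. Its divergence is
\[
\frac\alpha2(n+2\alpha-2)\,r^{2\alpha-2}=\frac12\Big(\alpha^2+\frac{n-1}4\Big)r^{2\alpha-2}.
\]
By \eqref{conespeed}, the defect vanishes.
\end{proof}

\section{Proofs of Theorems A--E}

\begin{proof}[Proof of Theorem A]
Part (a) follows from Theorem~\ref{trace}, \eqref{BTdefect} and Theorem~\ref{indep}. For a classical subsolution, \eqref{BTdefect} reduces to \eqref{BTclassical} by \eqref{chain}.

For (b), take a harmonic map $\mu$ with the boundary values of $\mu_b$, and let $\varphi$ be given by Theorem~\ref{existence}. It satisfies \eqref{capbound}. By Corollary~\ref{criterion} it is a maximizer, with $\BT_{\mu_b}(\varphi)=\Dir(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Corollary~\ref{criterion}, condition (i) says that $\varphi$ calibrates $(\mu,v)$. So (i) implies (iii) by Theorem~\ref{excess}, and plainly (iii) implies (ii).

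For every constant matrix $Z\in\R^{n\times m}$ we have the distributional identity
\begin{equation}\label{frozen}
\tfrac12|Z|^2-\dv_x\varphi-Z\cdot\nabla_y\varphi=\tfrac12|\nabla_y\varphi-Z|^2+s .
\end{equation}
Take $Z=v(p)$, convolve with $k_\eps$, and evaluate at $p$. The right side becomes at most $C\omega_\eps(p)$. Integrating with respect to $\mu$ gives
\[
\sigma(\varphi_\eps;\mu,v)(U)\le C\int_U\omega_\eps\,d\mu .
\]
By Corollary~\ref{positive}, (ii) therefore implies that $\varphi$ calibrates $(\mu,v)$, which is (i).

If (iii) holds, then $\sum_{h\ge h_0}\omega_{2^{-h}}$ is $\mu$-integrable over $U\times\R^m$ for large $h_0$. Also $\omega_\eps\le2^{n+m}\omega_{\eps'}$ whenever $\eps\le\eps'\le2\eps$. Hence $\omega_\eps\to0$ $\mu$-a.e., which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem C]
Part (a) is contained in Theorem~\ref{excess}.

For (b), subtract the constant $v(p)$ from $\nabla_y\varphi$ before convolving with $k_\eps$ and with its gradient. This gives
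\[
|v_\eps(p)-v(p)|^2+\eps^2|\nabla_{x,y}v_\eps(p)|^2\le C\omega_\eps(p).
\]
The convergence and the bound now follow from Theorem~B(iii). The first equation in \eqref{system} holds for $v_\eps$, and so for every weak limit of its derivatives. Next, convolve \eqref{frozen}, with $Z=v(p)$, with $\partial_{y_l}k_\eps$. Using the symmetry just noted, we obtain at $p$
\[
\Big|\sum_i\partial_{x_i}v_\eps^{il}+\sum_{i,j}v^{ij}\,\partial_{y_j}v_\eps^{il}\Big|\le C\eps^{-1}\omega_\eps .
\]
The right side is $O(\eps)$ in $L^1(\mu;U\times\R^m)$. Since $v\in L^2(\mu)$, weak $L^2$ convergence of the derivatives implies weak $L^1$ convergence of the sum on the left. This proves the second equation.

For (c), let $O'\Subset O$ be open. The bounds above then hold for Lebesgue measure on $O'$. So $v=\nabla_y\varphi$ a.e.\ in $O'$, and this function belongs to $W^{1,2}(O')$. Moreover
\[
\int_{O'}k_\eps*s\,dp\le C\int_{O'}\omega_\eps\,dp\to0 ,
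\]
so $s=0$ in $O'$. Thus equality holds in \eqref{HJ}, and differentiating it in $y$ gives \eqref{system}.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemma~\ref{decay}, either $\Theta(r)\le\frac12\Theta(2r)$ or $\Theta(2r)\le4C\Lambda\big(\Theta(2r)-\Theta(r)\big)$. In both cases $\Theta(r)\le4^{-\gamma}\Theta(2r)$, with $\gamma=c(n)/\Lambda$. By iteration,
\[
\int_{B_r(x_0)}e\le C'r^{n-2+2\gamma}
\]
for small $r$, uniformly for $x_0$ in compact subsets of $\Omega$.

Let $(\lambda_h)$ be a dense sequence in $\PK$. By Theorem~\ref{lav}(iv) and Morrey's lemma \cite[Theorem 7.19]{GT01}, the functions $x\mapsto W_2(\mu_x,\lambda_h)$ are locally $\gamma$-H\"older off a common null set, uniformly in $h$. The result follows, since $\PK$ is complete and
\[
W_2(\mu_x,\mu_{x'})=\sup_h\big|W_2(\mu_x,\lambda_h)-W_2(\mu_{x'},\lambda_h)\big| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem E]
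Take $\mu$ and $\varphi$ from Section~\ref{example}. By Lemma~\ref{cone} and Corollary~\ref{criterion}, $\mu$ is harmonic with velocity $w$, it has Lipschitz boundary values, and $\varphi$ is a maximizer.

By \eqref{conespeed}, $w$ is not $\mu$-essentially bounded in any neighbourhood of $(0,0)$. By Theorem~B, $w$ is $\mu$-a.e.\ the Lebesgue value of the $y$-gradient of any maximizer. Hence no such gradient is essentially bounded near $(0,0)$.

Let $\mu'$ be any harmonic map with the same boundary values, and let $v'$ be its velocity. Then $\varphi$ calibrates $(\mu',v')$ by Corollary~\ref{criterion}. Since $\varphi$ is smooth for $x\ne0$, formulas \eqref{square} and \eqref{coneslack} show that $v'^{\,i}=B_iy$ and $y\in L_x$ at $\mu'$-a.e.\ point. By \eqref{chain}, the function $N(x)=\int|y|^2\,d\mu'_x$ satisfies $\nabla N=2\alpha r^{-2}Nx$. So $r^{-2\alpha}N$ is constant, and the boundary values show that the constant is $1$. Therefore $W_2(\mu'_x,\delta_0)=N(x)^{1/2}=|x|^\alpha$ for a.e.\ $x$.
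\end{proof}

\begin{thebibliography}{BenBre00}

\bibitem[BenBre00]{BenBre00} J.-D. Benamou and Y. Brenier, \emph{A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer. Math. \textbf{84} (2000), 375--393.

\bibitem[BerBuf07]{BerBuf07} P. Bernard and B. Buffoni, \emph{Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. \textbf{9} (2007), 85--121.

\bibitem[BBS97]{BBS97} G. Bouchitt\'e, G. Buttazzo and P. Seppecher, \emph{Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 37--54.

\bibitem[Bre99]{Bre99} Y. Brenier, \emph{Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations}, Comm. Pure Appl. Math. \textbf{52} (1999), 411--452.

\bibitem[Bre03]{Bre03} Y. Brenier, \emph{Extended Monge--Kantorovich theory}, in: Optimal Transportation and Applications, Lecture Notes in Math. 1813, Springer, 2003, 91--121.

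\bibitem[CCN13]{CCN13} P. Cardaliaguet, G. Carlier and B. Nazaret, \emph{Geodesics for a class of distances in the space of probability measures}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 395--420.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[H\"or90]{Hor90} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[Lav19]{Lav19} H. Lavenant, \emph{Harmonic mappings valued in the Wasserstein space}, J. Funct. Anal. \textbf{277} (2019), 688--785; arXiv:1712.07528.

\bibitem[OPS19]{OPS19} C. Orrieri, A. Porretta and G. Savar\'e, \emph{A variational approach to the mean field planning problem}, J. Funct. Anal. \textbf{277} (2019), 1868--1957.

\bibitem[San18]{San18} F. Santambrogio, \emph{Regularity via duality in calculus of variations and degenerate elliptic PDEs}, J. Math. Anal. Appl. \textbf{457} (2018), 1649--1674.

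\bibitem[Sim96]{Sim96} L. Simon, \emph{Theorems on Regularity and Singularity of Energy Minimizing Maps}, Birkh\"auser, 1996.

\bibitem[SGB13]{SGB13} J. Solomon, L. Guibas and A. Butscher, \emph{Dirichlet energy for analysis and synthesis of soft maps}, Computer Graphics Forum \textbf{32} (2013), 197--206.

\bibitem[Vil09]{Vil09} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem[Wey35]{Wey35} H. Weyl, \emph{Geodesic fields in the calculus of variation for multiple integrals}, Ann. of Math. \textbf{36} (1935), 607--629.

\end{thebibliography}

\end{document}
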